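# A Short Existence Proof for Capacitated Dynamic Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Harks and Palkar proved that Vickrey's queueing model has a capacitated dynamic equilibrium for every feasible closed convex restriction on the walk inflows that admits a finite dominating set of walks. They deduced that energy-feasible dynamic equilibria for electric vehicles exist. Most of their proof is spent on constructing the network loading and showing that it is continuous. We prove the same theorem without these steps, using three ingredients:

1. Walk inflows and cumulative edge flows are *independent* variables of one fixed-point problem. They have to agree only at the fixed point.
2. The queueing dynamics enter only through the classical *max-formula* for the exit time of one edge.
3. The equilibrium condition is read off from the *derivative* of a cumulative inflow.

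We also show that every restriction to a set of allowed walks has a finite dominating set. The result for electric vehicles therefore needs no analysis of battery levels.

## 1 Introduction

An electric vehicle may have to leave its route, recharge, and return to a node it has already visited. For this reason Graf, Harks and Palkar [8] let the agents in Vickrey's model choose walks instead of paths, and they describe the permitted choices by a closed convex set of walk inflows. Their main theorem [8, Theorem 4.2] states that an equilibrium exists if finitely many walks dominate all others.

Their proof follows Cominetti, Correa and Larré [3]. It treats travel costs as a function of the walk inflows and solves a variational inequality for this function. This creates several tasks:

- The *network loading*, which turns walk inflows into edge flows, must be built by induction over time and shown to be unique [8, Lemma 3.1].
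- All loadings must be confined to a common time interval [8, Lemmas 4.4 and 4.5].
- The loading must be weak-weak continuous, and the costs weak-strong continuous. This uses a subsequence argument that relies on uniqueness [8, Lemmas 4.6, 4.7, A.1 and A.2].
- A solution of the variational inequality must be turned into an almost-everywhere statement, which is done with a covering lemma [8, Lemma A.3].

The first three tasks arise because every candidate inflow is loaded onto the network. The theorem, however, asks for a consistent flow only at the equilibrium.

### 1.1 Our Contribution

1. We prove the existence theorem of [8] under its original hypotheses (Theorem 4.2). We guess cumulative flows, compute exit times from the guess by an explicit formula, let the agents respond optimally, and move every guessed flow forward by *one edge*. This step is described by equations and inequalities between continuous functions, so its graph is closed. A fixed point is both a feasible flow and an equilibrium. None of the four tasks above occurs.
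2. We never restrict the flow to the dominating walks. In [8] the variational inequality is posed on the feasible inflows supported on these walks, and the existence of such an inflow is stated without an argument. Our domain contains a given feasible inflow by construction.
3. We obtain equilibria for an arbitrary set of allowed walks (Theorem 4.6). This includes the energy-feasible equilibria of [8, Theorem 4.8].

We use the Kakutani–Fan–Glicksberg theorem, the Arzelà–Ascoli theorem, weak compactness in Hilbert space and basic Lebesgue theory. No result on flows over time is imported. The definitions in [8] speak of *the* flow associated with an inflow. Appendix A justifies this wording, but the fixed-point argument does not depend on it.

### 1.2 Related Work

**Existence via the network loading.** The variational inequality approach is due to Friesz et al. [5]. Meunier and Wagner [11] and Cominetti et al. [3] obtain multi-commodity equilibria from continuity properties of the loading. The model, the equilibrium concept and the notion of domination used here are those of [8]. Graf and Harks [6] later studied more general side constraints. Their existence result for convex constraints assumes weak-strong continuity of the walk delays, so for Vickrey's model it still rests on the analysis of the loading.

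**Fixed points in edge flows.** The idea of leaving the consistency of a flow to a fixed point is not new. Bellei, Gentile and Papola [2] use it to formulate and compute dynamic equilibria without solving a network loading problem. Strategies and state distributions are also determined jointly in anonymous sequential games [10], and best responses in the weak topology go back to Schmeidler [12].

The work closest in method is that of Graf, Harks and Markl [7]. They apply the Kakutani–Fan–Glicksberg theorem to edge inflow and outflow rates in the weak topology. Their framework describes behaviour by flow splits at nodes, and regularity of the edge loading and routing operators is a hypothesis to be verified for each model. We work with *cumulative* flows and impose the link transfer equation as a constraint. No continuity statement about outflows is then needed, even for a single edge.

**A single queue.** The max-formula (8) is classical in queueing theory; see [3, Section 2.2]. Lemma 4.4 is a cumulative form of facts about one queue that also appear in [3]. We prove it directly.

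## 2 The Model

A *network* $\mathcal N=(G,\nu,\tau,p)$ consists of a finite directed graph $G=(V,E)$, capacities $\nu_e>0$, transit times $\tau_e>0$ and prices $p_{i,e}\ge 0$. Here $i$ ranges over a finite set $I$ of commodities. Commodity $i$ has

- a source $s_i$ and a sink $t_i$,
- a bounded measurable inflow rate $u_i\ge0$ that vanishes outside $[0,T]$, and
- an *aggregation function* $c_i:\mathbb R^2\to\mathbb R$, continuous and non-decreasing in each argument, which combines travel time and price.

Let $U:=\sum_i\int_0^T u_i$ be the total volume.

Let $\mathcal W_i$ be the set of finite $s_i,t_i$-walks and $\mathcal W$ the disjoint union of these sets. Thus $\mathcal W$ is countable, and each $W\in\mathcal W$ determines its commodity, which we always call $i$. For $W=(e^W_1,\dots,e^W_{k_W})$, let $p(W)$ and $\tau(W)$ be its total price and total transit time, counting repeated edges with multiplicity. Let $\tau^W_j$ be the total transit time of its first $j$ edges, so $\tau^W_0=0$.

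The set of *walk-flows* is
$$K:=\Big\{h\in L^2_{\ge0}([0,T])^{\mathcal W}\ \Big|\ \sum_{W\in\mathcal W_i}h^W=u_i\text{ a.e. for all }i\in I\Big\}.$$
We extend each $h^W$ by zero beyond $T$. Since $\sum_{W\in\mathcal W_i}(h^W)^2\le u_i^2$, the set $K$ is bounded in the separable Hilbert space
$$\mathcal H:=\Big\{h\in L^2([0,T])^{\mathcal W}\ \Big|\ \sum_W\|h^W\|_2^2<\infty\Big\}.$$

In a *battery-extended network*, recharging options are additional cycles of $G$. Each edge has an energy consumption $b_{i,e}$, which may be negative. A vehicle starts at battery level $b_i$, and edge $e$ changes level $b$ to $\min\{b-b_{i,e},b_i^{\max}\}$. A walk is *energy-feasible* if the level never becomes negative. As in [8], every commodity in such a network is assumed to have an energy-feasible walk.

## 3 Dynamic Equilibria with Convex Constraints

This section recalls the definitions of [8].

### 3.1 Flows over Time

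A *flow over time* consists of inflow and outflow rates $f^{W,+}_j,f^{W,-}_j\in L^2_{\ge0}(\mathbb R_{\ge0})$ for the $j$-th edge of every walk $W$. Let $f^\pm_e$ be the sum of the $f_j^{W,\pm}$ over all pairs $(W,j)$ with $e^W_j=e$. Capital letters denote cumulative flows, for example $F_e^+(\theta)=\int_0^\theta f_e^+$. The queue length and the exit time of $e$ are
$$q_e(\theta):=F_e^+(\theta)-F_e^-(\theta+\tau_e),\qquad T_e(\theta):=\theta+\tau_e+\frac{q_e(\theta)}{\nu_e}.\tag{1}$$

The flow is *associated with* $h\in K$ if the following hold for all walks and edges:
$$f_1^{W,+}=h^W\quad\text{and}\quad f^{W,+}_{j+1}=f^{W,-}_j\quad\text{a.e., for }1\le j<k_W,\tag{2}$$
$$f_e^-(\theta+\tau_e)\le\nu_e\quad\text{for almost all }\theta\ge0,\tag{3}$$
$$F_e^-(\theta+\tau_e)\le F_e^+(\theta)\quad\text{for all }\theta\ge0,\tag{4}$$
$$F_j^{W,-}\big(T_{e_j^W}(\theta)\big)=F_j^{W,+}(\theta)\quad\text{for all }\theta\ge0\text{ and }1\le j\le k_W.\tag{5}$$

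The travel time and the cost of $W$ at departure time $\theta$ are
$$\mu^W(\theta):=\big(T_{e^W_{k_W}}\circ\dots\circ T_{e^W_1}\big)(\theta)-\theta,\qquad c^W(\theta):=c_i\big(\mu^W(\theta),p(W)\big).\tag{6}$$
The costs *under $h$* are those of the flow associated with $h$.

### 3.2 Capacitated Dynamic Equilibria

Fix a *restriction set* $S\subseteq L^2([0,T])^{\mathcal W}$. When we call $S$ closed, we require only that $S\cap\mathcal H$ is norm-closed in $\mathcal H$. This holds in particular if $S$ is closed in the product topology.

Let $W,Q\in\mathcal W_i$ and $\varepsilon,\delta>0$. The walk-flow $H^{W\to Q}(h,\theta,\varepsilon,\delta)\in K$ arises from $h\in K$ by subtracting $\min\{h^W,\varepsilon\}\mathbf 1_{[\theta,\theta+\delta]}$ from coordinate $W$ and adding it to coordinate $Q$. The *unsaturated alternatives* to $W$ form the set
$$D^W(h,\theta):=\big\{Q\in\mathcal W_i\ \big|\ \forall\delta'>0\ \exists\,\delta\in(0,\delta'],\,\varepsilon>0:\ H^{W\to Q}(h,\theta,\varepsilon,\delta)\in S\big\}.$$

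**Definition 3.1.** A walk-flow $h\in S\cap K$ is a *capacitated dynamic equilibrium* if, for every $W\in\mathcal W$ and almost every $\theta\ge0$, the costs under $h$ satisfy
$$h^W(\theta)>0\ \Longrightarrow\ c^W(\theta)\le c^Q(\theta)\ \text{ for all }Q\in D^W(h,\theta).\tag{7}$$

## 4 Existence of Capacitated Dynamic Equilibria

We first state the theorem and the fixed-point principle. We then prove one lemma about a single edge and set up the fixed-point problem. Finally, we check that a fixed point satisfies (2)–(5) and (7).

**Definition 4.1.** A walk $Q'\in\mathcal W_i$ *dominates* $Q\in\mathcal W_i$ with respect to $S$ if, for all $h\in S\cap K$, $\theta\in[0,T]$ and $W\in\mathcal W_i$,

- $c^{Q'}(\theta)\le c^Q(\theta)$ under $h$, and
- $Q\in D^W(h,\theta)$ implies $Q'\in D^W(h,\theta)$.

A set $\mathcal W'\subseteq\mathcal W$ is *dominating* if every walk is dominated by one of its members.

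**Theorem 4.2** ([8, Theorem 4.2]). *Let $\mathcal N$ be a network with finitely many commodities. Let $S$ be closed and convex with $S\cap K\neq\emptyset$, and suppose there is a finite dominating set $\mathcal W'$ with respect to $S$. Then a capacitated dynamic equilibrium exists.*

**Theorem 4.3** (Kakutani–Fan–Glicksberg [4, 9]; see [1, Corollary 17.55]). *Let $P$ be a non-empty compact convex subset of a locally convex Hausdorff space. If a correspondence $\Gamma:P\rightrightarrows P$ has a closed graph and non-empty convex values, then $x\in\Gamma(x)$ for some $x\in P$.*

Let $A:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ be continuous and non-decreasing with $A(0)=0$. We think of $A$ as the cumulative inflow of an edge $e$. For every $s\le\theta$, a particle entering at time $\theta$ must wait until the volume $A(\theta)-A(s)$ has been served, and this service cannot begin before $s$. This suggests the exit time
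$$T_e[A](\theta):=\tau_e+\frac{A(\theta)}{\nu_e}+\max_{0\le s\le\theta}\Big(s-\frac{A(s)}{\nu_e}\Big).\tag{8}$$

**Lemma 4.4.** *Let $\Theta:=T_e[A]$. Let $B$ be a function with $B(0)=0$ such that $B$ and $A-B$ are non-decreasing.*

*(a) Exactly one function $B^{\rm out}$ on $\mathbb R_{\ge0}$ vanishes on $[0,\tau_e]$ and satisfies $B^{\rm out}\circ\Theta=B$. It is non-decreasing and $\nu_e$-Lipschitz, and $B^{\rm out}(\theta+\tau_e)\le B(\theta)$ for all $\theta\ge0$.*

*(b) For all $\theta\ge0$ we have $\Theta(\theta)=\theta+\tau_e+\big(A(\theta)-A^{\rm out}(\theta+\tau_e)\big)/\nu_e$.*

*Proof.* The function $\Theta$ is continuous, with $\Theta(0)=\tau_e$ and $\Theta(\theta)\ge\theta+\tau_e$. So its range is $[\tau_e,\infty)$. The maximum in (8) is non-decreasing in $\theta$. Hence, for $\theta\le\theta'$,
$$0\le B(\theta')-B(\theta)\le A(\theta')-A(\theta)\le\nu_e\big(\Theta(\theta')-\Theta(\theta)\big).$$
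Thus $B^{\rm out}(\Theta(\theta)):=B(\theta)$ is a well-defined, non-decreasing, $\nu_e$-Lipschitz function on $[\tau_e,\infty)$. It vanishes at $\tau_e$, and we extend it by zero to the left. Monotonicity gives $B^{\rm out}(\theta+\tau_e)\le B^{\rm out}(\Theta(\theta))=B(\theta)$. This proves (a).

Now apply (a) with $B=A$. For every $s\in[0,\theta]$ we get
$$A(\theta)-\nu_e\big(\Theta(\theta)-\theta-\tau_e\big)\le A^{\rm out}(\theta+\tau_e)\le A^{\rm out}(s+\tau_e)+\nu_e(\theta-s)\le A(s)+\nu_e(\theta-s).$$
If $s$ attains the maximum in (8), the two ends of this chain are equal. So the first inequality is an equality, which is (b). ∎

*Proof of Theorem 4.2.* Definitions 3.1 and 4.1 only compare costs. We may therefore replace $c_i$ by $\arctan\circ\,c_i$ and assume $|c_i|\le2$.

Pick $h_0\in S\cap K$ and put
$$\bar h^W:=\begin{cases}u_i,&W\in\mathcal W',\\ h_0^W,&W\notin\mathcal W',\end{cases}\qquad m_W:=\int_0^T\bar h^W,\qquad C:=\{h\in S\cap K\mid h\le\bar h\text{ a.e.}\}.$$
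Since $\mathcal W'$ is finite, $\sum_W m_W\le(|\mathcal W'|+1)U<\infty$. We give $C$ the weak topology of $\mathcal H$.

Let $L$ be an upper bound for all $u_i$ and all $\nu_e$. Let $Y$ be the set of families $X=(X^W_j)_{W\in\mathcal W,\,0\le j\le k_W}$ such that
$$X_j^W:\mathbb R_{\ge0}\to[0,m_W]\ \text{ is non-decreasing, is $L$-Lipschitz, and vanishes on }[0,\tau_j^W].$$
The value $X^W_j(\theta)$ is a guess for the volume that has entered $W$ and completed its first $j$ edges by time $\theta$. No relation between different coordinates is imposed. We give $Y$ the topology of locally uniform convergence in each coordinate.

**Claim 1.** *The set $C\times Y$ is non-empty, convex, compact and metrizable.*

*Proof.* Both factors are convex, and $h_0\in C$, $0\in Y$. Each coordinate of $Y$ ranges over a compact metrizable set by Arzelà–Ascoli, and $Y$ is the countable product of these sets.

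The set $C$ is norm-closed in $\mathcal H$. Indeed, a norm-convergent sequence in $C$ has its limit in $S$, and a subsequence converges a.e. in all coordinates. The bounds $0\le h\le\bar h$ pass to the limit. So do the equations $\sum_{W\in\mathcal W_i}h^W=u_i$, by dominated convergence, since $\sum_W\bar h^W<\infty$ a.e. As a bounded closed convex subset of a separable Hilbert space, $C$ is compact and metrizable in the weak topology. ∎

For $X\in Y$, define the guessed inflow and exit time of an edge $e$ by
$$X_e:=\sum_{(W,j):\,e^W_j=e}X^W_{j-1},\qquad T^X_e:=T_e[X_e].$$
Let $c_X^W$ be given by (6) with $T_e^X$ in place of $T_e$. For $g\in C$ put
$$J(X,g):=\sum_{W\in\mathcal W}\int_0^Tc^W_X(\theta)\,g^W(\theta)\,d\theta .$$

**Claim 2.** *The quantities $X_e(\theta)$, $T_e^X(\theta)$ and $c_X^W(\theta)$ are well defined and jointly continuous in $(X,\theta)$. The function $J$ is continuous on $Y\times C$.*

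*Proof.* Each term $X^W_{j-1}(\theta)$ is jointly continuous. For $\theta\le M$ it vanishes unless $\tau^W_{j-1}\le M$. So each walk $W$ contributes at most $1+M/\min_{e'}\tau_{e'}$ terms to $X_e$ on $[0,M]$, each bounded by $m_W$. The series therefore converges uniformly on $Y\times[0,M]$, and $X_e(\theta)$ is jointly continuous. The same follows for $T_e^X(\theta)$ from (8), by writing $s=\lambda\theta$ with $\lambda\in[0,1]$. It follows for $c^W_X(\theta)$ by composition.

Let $(X_n,g_n)\to(X,g)$. For each $W$ we have $c^W_{X_n}\to c^W_X$ in $L^2([0,T])$ by bounded convergence, and $g_n^W\to g^W$ weakly. So the term of $J(X_n,g_n)$ indexed by $W$ converges to that of $J(X,g)$. Its absolute value is at most $2m_W$, so the sums converge as well. ∎

For $(h,X)\in C\times Y$, let $\Gamma(h,X)$ be the set of all $(g,Z)\in C\times Y$ with
$$J(X,g)\le J(X,g')\quad\text{for all }g'\in C,\tag{9}$$
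$$Z_0^W(\theta)=\int_0^\theta h^W\quad\text{for all }W\text{ and }\theta\ge0,\tag{10}$$
$$Z_j^W\big(T^X_{e^W_j}(\theta)\big)=X^W_{j-1}(\theta)\quad\text{for all }W,\ 1\le j\le k_W\text{ and }\theta\ge0.\tag{11}$$

We check the hypotheses of Theorem 4.3.

- *The graph is closed*, because both sides of each condition are continuous in $(h,X,g,Z)$ by Claim 2.
- *The values are convex*, because each condition is affine in $(g,Z)$.
- *The values are non-empty.* The continuous function $J(X,\cdot)$ has a minimizer $g$ on the compact set $C$. Equation (10) defines admissible coordinates $Z_0^W$, since $0\le h^W\le L$ and $\int h^W\le m_W$. For $j\ge1$, apply Lemma 4.4(a) with $e=e^W_j$, $A=X_e$ and its summand $B=X^W_{j-1}$, and put $Z^W_j:=B^{\rm out}$. This function satisfies (11), is non-decreasing and $L$-Lipschitz, and takes values in $[0,m_W]$. Moreover $Z_j^W(\tau^W_j)\le X^W_{j-1}(\tau^W_{j-1})=0$. So $Z\in Y$.

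Hence there is a fixed point $(h,X)$. It satisfies (9)–(11) with $g=h$ and $Z=X$.

**Claim 3.** *The derivatives $f_j^{W,+}:=(X^W_{j-1})'$ and $f_j^{W,-}:=(X^W_j)'$ form a flow associated with $h$, and its exit times are $T_e=T_e^X$.*

*Proof.* These rates are non-negative, bounded and integrable, so they lie in $L^2$. Their cumulative flows are $X^W_{j-1}$ and $X^W_j$, and $F_e^+=X_e$ by monotone convergence. Condition (2) holds by construction and (10).

The function $F_e^-$ vanishes on $[0,\tau_e]$, because $\tau_j^W\ge\tau_e$ whenever $e_j^W=e$. Summing (11) over these pairs $(W,j)$ gives $F_e^-\circ T_e^X=X_e$. Thus $F_e^-=A^{\rm out}$ for $A=X_e$. Lemma 4.4(a) now gives (3) and (4). Lemma 4.4(b) says that $T_e^X$ equals the exit time $T_e$ defined in (1). Therefore (11) is (5). ∎

In particular, the costs under $h$ are $c^W=c^W_X$.

**Claim 4.** *The walk-flow $h$ is a capacitated dynamic equilibrium.*

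*Proof.* Fix $W$. By (10) and Lebesgue's differentiation theorem, $(X_0^W)'(\theta)=h^W(\theta)$ for almost all $\theta\in(0,T)$. Take such a $\theta$, and suppose that some $Q\in D^W(h,\theta)$ has $c^Q(\theta)<c^W(\theta)$. We must show $h^W(\theta)=0$.

Replacing $Q$ by a dominating walk, we may assume $Q\in\mathcal W'$. By continuity of the costs and the definition of $D^W(h,\theta)$, there are $\varepsilon,\delta>0$ such that
$$c^Q<c^W\text{ on }[\theta,\theta+\delta]\subseteq[0,T]\qquad\text{and}\qquad g':=H^{W\to Q}(h,\theta,\varepsilon,\delta)\in S\cap K.$$
The shift increases only coordinate $Q$, and $(g')^Q\le u_i=\bar h^Q$. So $g'\in C$, and (9) yields
$$0\le J(X,g')-J(X,h)=\int_\theta^{\theta+\delta}\big(c^Q-c^W\big)\min\{h^W,\varepsilon\}.$$
This forces $h^W=0$ a.e. on $[\theta,\theta+\delta]$. Hence $X_0^W$ is constant on this interval, and $h^W(\theta)=(X^W_0)'(\theta)=0$. ∎

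This completes the proof of Theorem 4.2. ∎

### 4.1 Special Cases

Ordinary and energy-feasible dynamic equilibria both arise from declaring some walks allowed and the others forbidden. We treat all such restrictions at once. The point is that queues are bounded, so a walk of least price is at least as good as every sufficiently long walk.

**Lemma 4.5.** *Every set $\mathcal U\subseteq\mathcal W_i$ has a finite subset $\mathcal U'$ with the following property. For each $Q\in\mathcal U$ there is $Q'\in\mathcal U'$ with $c^{Q'}\le c^Q$ under every $h\in K$.*

*Proof.* Consider a flow associated with some $h\in K$. The differences $F_j^{W,+}(\theta)-F_j^{W,-}(\theta)$ are non-negative by (5), since $T_e(\theta)\ge\theta$. By (2), their sum over $j$ telescopes and is at most $\int h^W$. Hence $0\le q_e(\theta)\le F_e^+(\theta)-F_e^-(\theta)\le U$, and therefore
$$\tau(W)\le\mu^W(\theta)\le\bar\mu(W):=\tau(W)+\sum_{j=1}^{k_W}\frac{U}{\nu_{e^W_j}}.$$

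We may assume $\mathcal U\ne\emptyset$. Walk prices are non-negative integer combinations of finitely many non-negative numbers, so they take only finitely many values below any bound. Thus $\mathcal U$ contains a walk $W_0$ of least price.

The set $\mathcal U':=\{Q\in\mathcal U\mid\tau(Q)\le\bar\mu(W_0)\}$ is finite and contains $W_0$. For $Q\in\mathcal U'$ take $Q'=Q$. For any other $Q\in\mathcal U$ take $Q'=W_0$, which is faster and has no higher price. ∎

**Theorem 4.6.** *Let $\widetilde{\mathcal W}\subseteq\mathcal W$ be any set of allowed walks that meets every $\mathcal W_i$. Let $S:=\{h\mid h^W=0\text{ for all }W\notin\widetilde{\mathcal W}\}$. Then a capacitated dynamic equilibrium with respect to $S$ exists. At almost every time, each commodity uses only walks of least cost among its allowed walks.*

*Proof.* The set $S$ is closed and convex, and it meets $K$. For each commodity, apply Lemma 4.5 once to its allowed walks and once to its forbidden walks. Let $\mathcal W'$ be the union of the resulting finite sets. We check the second condition of Definition 4.1 for the pairs $Q,Q'$ given by the lemma.

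If $Q$ is allowed, then so is $Q'$, and every shift onto an allowed walk stays in $S$. If $Q$ is forbidden and $H^{W\to Q}(h,\theta,\varepsilon,\delta)\in S$, then $h^W=0$ a.e. on $[\theta,\theta+\delta]$. In that case $H^{W\to Q'}(h,\theta,\varepsilon,\delta)=h\in S$.

So $\mathcal W'$ is dominating and Theorem 4.2 applies. The last assertion holds because $D^W(h,\theta)$ contains all allowed walks of the commodity. ∎

Allowing all walks gives ordinary dynamic equilibria. Allowing exactly the energy-feasible walks gives the following.

**Corollary 4.7** ([8, Theorem 4.8]). *Every battery-extended network has an energy-feasible dynamic equilibrium.*

## 5 Conclusions

Capacitated dynamic equilibria can be obtained from one lemma about a single queue and one application of a standard fixed-point theorem. The proof also shows where the dominating set matters. Its finiteness makes the bounds $m_W$ summable, and domination lets us replace a profitable deviation by one that stays in $C$. Like the original proof, the argument is non-constructive. It does not address whether the algorithm proposed in [8] converges.

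## A A Technical Lemma

The proof of Theorem 4.2 produces $h$ together with an associated flow. For completeness, we confirm that the phrase "the costs under $h$" in the definitions is unambiguous.

**Lemma A.1** (cf. [8, Lemma 3.1]). *Every $h\in K$ has exactly one associated flow, up to null sets.*

*Proof.* Domination is not used before Claim 4. Running the proof up to Claim 3 with $S=\{h\}$ and $\mathcal W'=\emptyset$ therefore gives existence.

For uniqueness, take any associated flow and any edge $e$, and put $R(\theta):=F_e^-(\theta+\tau_e)$. By (3) and (4), $R$ is $\nu_e$-Lipschitz, $R(0)=q_e(0)=0$, and
$$R(\theta)\le F_e^+(s)+\nu_e(\theta-s)\qquad\text{for }0\le s\le\theta.\tag{12}$$
Summing (5) gives $R(z+q_e(z)/\nu_e)-R(z)=q_e(z)$. So $R$ has right derivative $\nu_e$ at every $z$ with $q_e(z)>0$. Hence (12) is an equality when $s$ is the last zero of $q_e$ in $[0,\theta]$. Substituting into (1) gives $T_e=T_e[F_e^+]$.

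Thus the inflows of $e$ on $[0,\theta]$ determine $T_e$ on $[0,\theta]$, and $T_e([0,\theta])\supseteq[\tau_e,\theta+\tau_e]$. By (5) and $R(0)=0$, they determine all outflows of $e$ on $[0,\theta+\tau_e]$. By (2) and induction on $n$, the walk-flow $h$ determines the flow on $[0,n\min_e\tau_e]$ for every $n$. ∎
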